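# Sharp Asymptotics for the Exit of a Stable Markov Modulated Tandem Walk from a Rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the constrained random walk on $\mathbb Z_+^d$ that records the lengths of $d$ queues in series, with all rates driven by one finite Markov chain $M$. We take $X$ stable and give each queue its own buffer, so that an overflow is an exit from a rectangle with sides of order $n$. For every $d$, every $M$ with at least $d+2$ states, and almost all rates, we find the sharp asymptotics of the probability that a given buffer overflows before the network empties. The initial state may be fixed, or equal to $\lfloor n\chi\rfloor$ for almost any $\chi$. The probability is asymptotic to a constant times an exponential times $n^{-\kappa}$. The exponential and $\kappa$ are read off a triangular array that solves a convex program, and whose active rows lie on the characteristic surface.

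**Keywords:** Markov modulation, constrained random walks, rectangular exit boundary, buffer overflow, exact asymptotics, characteristic surface

## 1 Introduction and Definitions

A random walk is called Markov modulated when its jump probabilities are set by a second, autonomous Markov chain. When the walk represents a queueing network, a basic quantity is the probability that a buffer overflows before the network empties [17, 10]. Large deviations theory gives only its exponential order. Başoğlu Kabran and Sezer [3] approximated it with vanishing relative error for two modulated tandem queues that share a buffer. They left open the extension to higher dimensions and to other exit boundaries, and singled out the rectangle. The present work treats the rectangle in every dimension.

The difficulty is that one queue can be filled in many ways. The network may first wait, then store customers upstream in several stages, and then release them. During each stage some servers must be kept busy although their queues are short. Each of these effects can change the probability by a power of $n$.

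Let $Q$ be an irreducible generator on a finite set $\mathcal M$, $|\mathcal M|\ge2$. Let $\mu_0,\dots,\mu_d:\mathcal M\to(0,\infty)$, where $\mu_0$ is the arrival rate and $\mu_i$ is the rate of server $i$. We regard the source as server $0$. Put $R(m)=\sum_i\mu_i(m)-Q(m,m)$ and $e_0=e_{d+1}=0$. A step of $(X,M)$ from $(x,m)$ is one of the following:

- with probability $Q(m,m')/R(m)$, $M$ jumps to $m'\ne m$;
- with probability $\mu_i(m)/R(m)$, server $i$ *rings*. This moves $X$ by $e_{i+1}-e_i$, unless $i\ge1$ and $x_i=0$, in which case the ring is *wasted*.

For $d=2$ this is the walk of [3]. Writing $\bar\mu_i$ for the mean of $\mu_i$ under the stationary law of $Q$, we assume stability:
$$\bar\mu_0<\bar\mu_i,\qquad i=1,\dots,d. \tag{1.1}$$
Fix a station $\ell$. Let $\tau_n$ be the first time $X_\ell=n$, let $\tau_0$ be the first time $X=0$, and set
$$p_n(x,m)=\mathbb P_{(x,m)}(\tau_n<\tau_0).$$
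Corollary 7.1 passes from one face to the whole rectangle.

### 1.1 Summary of analysis and main results

For $\theta\in\mathbb R^d$ put $\eta_i=\theta_{i+1}-\theta_i$, $0\le i\le d$, with $\theta_0=\theta_{d+1}=0$. Let $\Lambda(\theta)$ be the largest eigenvalue of
$$Q+\operatorname{diag}\Big(\sum_i(e^{\eta_i}-1)\mu_i\Big).$$
In logarithmic coordinates, $\{\Lambda=0\}$ is the innermost component of the characteristic surface of [3].

For $1\le\alpha\le\ell$, let $\Theta_\alpha$ be the set of arrays with rows $\theta^\alpha,\dots,\theta^\ell\in\mathbb R^d$ such that $\theta^j_i=0$ for $i>j$ and
$$\Lambda(\theta^j)\le0,\qquad \theta^j_1\le\dots\le\theta^j_j,\qquad \theta^j_i\ge\theta^{j+1}_i\quad(i\le j). \tag{1.2}$$
Here $\theta^{\ell+1}=\theta_\ell^\ell e_\ell$. All entries are nonnegative. Define
$$V_\alpha(\chi)=\max_{\Theta_\alpha}\big(\theta^\ell_\ell-\theta^\alpha\cdot\chi\big),\qquad V=\min_\alpha V_\alpha. \tag{1.3}$$

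Let $\chi$ be $0$, or have positive coordinates with $\chi_\ell<1$, and suppose $V(\chi)>0$. If $\chi=0$, take $\alpha=1$, which is a minimizer. Otherwise take the largest minimizer $\alpha$. Let $\theta$ lie in the relative interior of the set of maximizers for $V_\alpha(\chi)$. Put
$$J=\{j:\theta^j\ne0,\ \Lambda(\theta^j)=0\},$$
and let $\mathcal V$ be the set of positive numbers that occur in these rows.

Call $v\in\mathcal V$ a *bridge value* of row $j$ if $v\neq\theta^\ell_\ell$, if $j$ is the only row of $J$ containing $v$, and, when $\chi\ne0$, if $j\ne\alpha$. For bridge values $v,v'$ of row $j$ set
$$\Gamma^j(v,v')=\sum_{i:\theta^j_i=v}\ \sum_{i':\theta^j_{i'}=v'}\partial_i\partial_{i'}\Lambda(\theta^j).$$
Brownian motion with covariance $\Gamma$ has, up to a factor, one positive homogeneous harmonic function on the orthant that vanishes on the boundary. Let $\nu(\Gamma)$ be its degree. In dimensions $0$, $1$ and $2$ it equals $0$, $1$ and $\pi/\arccos(-\varrho)$, where $\varrho$ is the correlation. Finally, set
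$$\kappa(\chi)=\frac{|\mathcal V|-|J|}{2}+\sum_{j\in J}\nu(\Gamma^j)-\mathbf 1_{\{\theta^\alpha=0\}}. \tag{1.4}$$

**Theorem** (Theorem 7.1). *Fix $Q$ with $|\mathcal M|\ge d+2$. For Lebesgue almost every $\mu$ satisfying (1.1), and all $\ell$ and $m$, the following hold.*

*(a) For every $x\ne0$ there is $C\in(0,\infty)$ such that*
$$p_n(x,m)\sim C\,n^{-\kappa(0)}e^{-V(0)n}.$$

*(b) For almost every $\chi\in(0,\infty)^d$ with $\chi_\ell<1$, and $x_n=n\chi+O(1)$, either $V(\chi)=0$ and $p_n(x_n,m)\to1$, or there is $C\in(0,\infty)$ such that*
$$p_n(x_n,m)\sim C\,n^{-\kappa(\chi)}\exp\big(\theta^\alpha\cdot x_n-\theta^\ell_\ell\,n\big).$$

The three terms of (1.4) have simple meanings. The rows in $J$ are the stages of the overflow. Each value in $\mathcal V$ imposes one balance of customers, and each stage supplies one free duration. The bridge values mark servers that are kept busy by short queues. The last term appears when the walk first waits for a time of order $n$.

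Section 2 turns arrays into fluid paths and defines when they are regular. Sections 3–5 find the asymptotics of an auxiliary probability $q_n$ under regularity. Section 6 shows that regularity holds almost everywhere; only there is $|\mathcal M|\ge d+2$ used. Section 7 proves the theorem, Section 8 gives examples, and Section 9 discusses earlier works.

## 2 Plans and their fluid paths

### 2.1 Twisted dynamics

Let $f(v)$ be the largest eigenvalue of $Q+\operatorname{diag}v$. We use the following standard facts (see [2, Ch. XI]). The function $f$ is smooth, and $\nabla f$ is the stationary law of an irreducible twisted chain. The Hessian $f''$ is the asymptotic covariance form of that chain, and its kernel consists of the constants. Hence $\Lambda$ has a positive definite Hessian, and
$$\partial_i\Lambda=b_{i-1}-b_i,\qquad b_i(\theta)=e^{\eta_i}\,\nabla f\cdot\mu_i .$$
The set $\{\Lambda\le0\}$ is compact because $f(v)\ge Q(m,m)+v(m)$. By (1.1), for small $\delta>0$ the rows $\delta(e_1+\dots+e_j)$ all have $\Lambda<0$. We call this the *Slater array*.

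Let $r_\theta>0$ be the right eigenvector belonging to $\Lambda(\theta)$. Give a jump of $M$ the weight $Q(m,m')r_\theta(m')/(r_\theta(m)R(m))$, and a ring of server $i$ the weight $e^{\eta_i}\mu_i(m)/R(m)$. These weights sum to $1+\Lambda(\theta)/R(m)$.

A *word* is a finite sequence of steps, and $\mathbb P^\theta$ denotes the product of its weights. Suppose a word leads from $(x,m)$ to $(x',m')$ with $N_i$ rings of server $i$, of which $Y_i$ are wasted. Then
$$\mathbb P=\mathbb P^\theta e^{-\eta\cdot N}\frac{r_\theta(m)}{r_\theta(m')},\qquad \eta\cdot N=\theta\cdot(x'-x)+\eta\cdot Y. \tag{2.1}$$

### 2.2 Plans

Consider a fluid tandem with constant rates $b_i$ and initial content $y$. Its cumulative outputs $F_i$ and contents $\bar X_i$ are
$$F_0(u)=b_0u,\qquad F_i(u)=\min\{y_i+F_{i-1}(u),\,b_iu\},\qquad \bar X_i=y_i+F_{i-1}-F_i. \tag{2.2}$$
This is the usual reflection formula, simplified by the concavity of $F_{i-1}$. The contents are nondecreasing in $y$.

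Over a phase of positive length, call server $i$ *loaded* if $F_i(u)=b_iu$ throughout, and *slack* otherwise. Let $a(i)$ be the last loaded server before $i$. Concavity gives two facts.

- **(F1)** If $i$ is slack, then near the end of the phase queue $i$ is empty and its output rate is $b_{a(i)}<b_i$.
- **(F2)** If $i\ge1$ is loaded, then $\bar X_i$ is concave with final slope $b_{a(i)}-b_i$. It is positive inside the phase or identically zero. In the second case all queues in $(a(i),i]$ are identically zero, because a slack server $c$ with linear output has $F_c(u)<b_cu$ for all $u>0$.

A *plan* consists of an index $\beta$, an array $\theta\in\Theta_\beta$ without zero rows, and durations $t_j\ge0$ with $t_j\Lambda(\theta^j)=0$. Put $\gamma=\theta^\ell_\ell$ and $u_j=t_\beta+\dots+t_{j-1}$. The fluid path of the plan from $y$ uses the rates $b^j=b(\theta^j)$ during phase $j$, which is $[u_j,u_{j+1}]$.

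For a plan we write $J=\{j:t_j>0\}$ and $j_1=\min J$, and $j^+$ is the successor of $j$ in $J$. The plan is *exact at $y$* if:

- **(E1)** $t_\ell>0$, and $\bar X_\ell$ starts below $1$ and first reaches $1$ at time $u_{\ell+1}$;
- **(E2)** $\bar X_j>0$ on $(u_j,u_{j+1}]$ for $j\ge\beta$, and $\bar X_j(u_j)=0$ for $j>\beta$;
- **(E3)** in each phase $j\in J\setminus\{\ell\}$, the servers in $(j,j^+]$ are slack;
- **(E4)** in each phase $j\in J$, every server $i<j$ with $\eta^j_i>0$ is loaded; and for all $i\le j$, $\theta^j_i>\theta_i^{j+1}$ implies $\bar X_i(u_{j+1})=0$.

### 2.3 Regular plans

Let the plan be exact at $y$. A *cell* is a pair $(j,i)$ with $j\in J$ and $1\le i\le j$. Its *value* is $\theta^j_i$, and it is slack or loaded as server $i$ is in phase $j$.

Draw an arrow from each slack cell $(j,i)$ to $(j,i+1)$. If $j<\ell$ and $\bar X_i(u_{j+1})>0$, draw an arrow from $(j,i)$ to $(j^+,i)$. By (E4), arrows preserve values. Write $\mathsf c'\to\mathsf c$ if zero or more arrows lead from $\mathsf c'$ to $\mathsf c$.

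For a loaded cell $\mathsf c=(j,i)$, add up the contents of the queues in $(a(i),i]$ and use induction on $j$. This gives
$$\bar X_i(u_{j+1})=\sum_{(j',i')\to\mathsf c}t_{j'}\,\partial_{i'}\Lambda(\theta^{j'})+\sum_{(j_1,i')\to\mathsf c}y_{i'}. \tag{2.3}$$

The *roots* are $(\ell,\ell)$ and the loaded cells with $\bar X_i(u_{j+1})=0$. The cells leading to a root form its *tile*. A tile is *fed* if the last sum in (2.3) is positive at its root. A cell outside all tiles leads to some $(\ell,i)$ with $i<\ell$ and $\bar X_i(u_{\ell+1})>0$, so its value is $0$.

The plan is *regular at $y$* if, in addition:

- **(R1)** $\Lambda(\theta^j)<0$ for $j\notin J$;
- **(R2)** the roots have distinct positive values;
- **(R3)** the vectors $\big(\sum_{i:\theta^j_i=v}\partial_i\Lambda(\theta^j)\big)_{v\in\mathcal V}$, $j\in J$, are linearly independent, where $\mathcal V$ is the set of root values.

Each tile then consists of all cells of one value. A *bridge value* is a value $v\ne\gamma$ whose tile lies in one row and is not fed. By (F2) and (2.3), this holds exactly when the queue of its root vanishes throughout the phase. With $\Gamma^j$ as in Section 1.1, put
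$$\kappa_0=\frac{|\mathcal V|-|J|}2+\sum_{j\in J}\nu(\Gamma^j).$$

## 3 Upper bound for $q_n$

For $x_\ell<n$, let $q^\beta_n(x,m)$ be the probability that there are times $0=s_\beta\le\dots\le s_{\ell+1}=\tau_n$ with
$$X_j>0\text{ on }(s_j,s_{j+1}]\quad(j\ge\beta),\qquad X_j(s_j)=0\quad(j>\beta). \tag{3.1}$$
These times are unique, since for $j>\beta$ the time $s_j$ is the last zero of $X_j$ up to $s_{j+1}$. Cutting such a path at these times gives words $\mathsf w_\beta,\dots,\mathsf w_\ell$, and we call this sequence *admissible*.

Server $j$ wastes nothing in $\mathsf w_j$. For any $\theta\in\Theta_\beta$, applying (2.1) to each word therefore gives
$$q_n^\beta(x,m)=e^{\theta^\beta\cdot x-\theta^\ell_\ell n}\sum_{\rm admissible}e^{-H}\prod_j\mathbb P^{\theta^j}(\mathsf w_j)\frac{r_{\theta^j}(M(s_j))}{r_{\theta^j}(M(s_{j+1}))}, \tag{3.2}$$
where
$$H=\sum_j\Big(\sum_{i<j}\eta^j_iY_i(\mathsf w_j)+\sum_{i\le j}(\theta^j_i-\theta^{j+1}_i)X_i(s_{j+1})\Big).$$
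By (1.2), every term of $H$ is nonnegative. If all rows have $\Lambda<0$, the sum in (3.2) is bounded. Mixing a maximizer with a small multiple of the Slater array thus yields
$$q^\beta_n(x_n,m)\le e^{-nV_\beta(\chi)+o(n)}\quad\text{if }x_{n,i}/n\to\chi_i\text{ for }i\le\beta, \tag{3.3}$$
uniformly in the other coordinates.

Until the end of Section 5, fix a plan that is regular at $y$, and set
$$\hat q_n(x,m)=n^{\kappa_0}e^{\gamma n-\theta^\beta\cdot x}q^\beta_n(x,m).$$
We consider initial states satisfying, for some fixed $K$,
$$|x_i-ny_i|\le K\quad\text{whenever }\theta^\beta_i>0. \tag{3.4}$$

### 3.1 Cycles and joints

Fix $m_0\in\mathcal M$. A *cycle* is a word running from $M=m_0$ to the next time $M=m_0$. Cut each word $\mathsf w_j$, $j\in J$, into a head, $k_j$ cycles and a tail. A word that misses $m_0$ is all head.

The heads, the tails and the words $\mathsf w_j$ with $j\notin J$ form the *joints* $g$, of total length $|g|$. Let $\varpi(g)$ be their twisted weight times the eigenvector ratios in (3.2). By (R1) and irreducibility, $\sum_g\varpi(g)e^{\varepsilon|g|}<\infty$ for some $\varepsilon>0$.

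Under $\mathbf P$, let all cycles be independent, those of phase $j$ having law $\mathbb P^{\theta^j}$. Let $S^j_v(l)$ be the sum of $N_{i-1}-N_i$ over the cells $(j,i)$ of value $v$, with rings counted in the first $l$ cycles. Then $S^j$ is a random walk on $\mathbb Z^{D_j}$, where $D_j$ is the number of distinct positive values in row $j$. Its steps have an exponential moment. They take each of the values $0,e_1,e_2-e_1,\dots,-e_{D_j}$ with positive probability.

Let $\mathcal T$ be the duration of a cycle when the steps from $m$ occur at rate $R(m)$, and let $T_j$ be its mean in phase $j$. A cycle contains on average $T_jb^j_i$ rings of server $i$. For small $\zeta$ we have Wald's identity
$$\mathbf E\exp\big(\eta(\zeta)\cdot N-\Lambda(\theta^j+\zeta)\mathcal T\big)=1.$$
The bridge coordinates of $S^j$ are centered by (2.3), and differentiating twice shows that their covariance is $T_j\Gamma^j$. Put $\bar k_j=t_j/T_j$.

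For a loaded cell $\mathsf c$, define the discrete analogue of (2.3),
$$\Sigma_{\mathsf c}=\sum_{(j,i)\to\mathsf c}(N^j_{i-1}-N^j_i)+\sum_{(j_1,i)\to\mathsf c,\ i\le\beta}x_i,$$
where $N^j$ counts the rings in the cycles of phase $j$. The roots give a vector $\Sigma\in\mathbb Z^{\mathcal V}$. Write $\Sigma=n\mathbf e+z$, where $\mathbf e$ is the unit vector of $v=\gamma$.

On admissible sequences, $\gamma n-\theta^\beta\cdot x+H=\sum_j\eta^j\cdot N(\mathsf w_j)$. Hence
$$H=\sum_v vz_v+\sum_{i\le\beta}(\theta^\beta_i-\theta^{j_1}_i)x_i+(\text{a function of }g).$$
By (E4), only coordinates $x_i$ with $y_i=0$ appear here. Writing $H=H(g,z)$, we obtain
$$\hat q_n=\sum_{g,z}\varpi(g)e^{-H(g,z)}A_n(g,z),\qquad A_n(g,z)=n^{\kappa_0}\sum_k\mathbf P(\text{admissible},\ \Sigma=n\mathbf e+z). \tag{3.5}$$

Let $\mathcal E(k,h,z)$ be the event that $\Sigma=n\mathbf e+z$ and that $h+S^j_v(l)>0$ for all $j\in J$, all bridge values $v$ of row $j$ and all $l\le k_j$.

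**Lemma 3.1.** *There is $C$ such that every admissible sequence has $|z|\le h$ and lies in $\mathcal E(k,h,z)$, where $h=\lceil C(1+|g|+H)\rceil$.*

*Proof.* Call a quantity small if it is $O(1+|g|+H)$. Over the word $\mathsf w_j$,
$$N_{i-1}-N_i=X_i(s_{j+1})-X_i(s_j)+Y_{i-1}-Y_i.$$
Sum this over the cells of value $v$.

In each row these cells form an interval $(a,i]$, and the waste terms telescope to $Y_a-Y_i$. Either $a=0$ or $\eta^j_a>0$, and either $i=j$ or $\eta^j_i>0$. So both terms are small.

In each column the queue terms telescope, up to $O(|g|)$. Where the entries of the column strictly decrease, the queue length appears in $H$ and is small. This leaves three kinds of boundary term. The first is $X_\ell(s_{\ell+1})=n$. The second is the top of a column $i>\beta$, which is small because $X_i(s_i)=0$. The third is the top of a column $i\le\beta$, which cancels $x_i$ up to $O(|g|)$. Thus $z$ is small.

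For a bridge tile $\{j\}\times(a,i]$, the same argument and (3.4) show that its queues are small at time $s_j$. Their sum stays nonnegative and $Y_i$ is small. Hence the negative part of $S^j_v=N_a-N_i$ is small throughout the phase. ∎

### 3.2 Summing over the durations

A *configuration* is a vector $k$ together with $k_j$ cycles for each $j\in J$. A configuration in $\mathcal E(k,h,z)$ is *$L$-good* if $|k-n\bar k|\le n^{2/3}$ and each phase satisfies the following.

- **(G1)** For $L\le l\le k_j$, any block of $b$ consecutive cycles among the first $l$ or the last $l$ has length and ring counts within $b^{2/3}+l^{1/4}$ of their means.
- **(G2)** $h+S^j_v(l)\ge\min(l,k_j-l)^{1/3}$ for all bridge values $v$ and $L\le l\le k_j-L$.

**Lemma 3.2.** *Let $E_n=n^{\kappa_0}\sum_k\mathbf P(\mathcal E(k,h,z))$.*

1. *$E_n\le C(h+|z|)^C$.*
2. *Fix $h$, $z$ and the $x_i$ with $y_i=0$. Then $E_n$ converges, and it still does if finitely many first and last cycles of each phase are prescribed. With no cycles prescribed, the limit is positive if $z$ and these $x_i$ vanish.*
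3. *For fixed $h,z$, the contribution of the configurations that are not $L$-good tends to $0$ as $n\to\infty$ and then $L\to\infty$.*

*Proof.* The vector $z$ fixes the endpoints of the bridge coordinates. Let $\zeta^j$ be the endpoint of the other coordinates of $S^j$, and let $\bar\zeta^j$ be their mean step. The equation $\Sigma=n\mathbf e+z$ confines $(k,\zeta)$ to a translate of a fixed lattice of rank
$$r_0=|J|+\sum_jD_j-|\mathcal V|.$$
Let $\Delta$ be the distance from $(k,\zeta)$ to $n(\bar k_j,\bar k_j\bar\zeta^j)_j$. By (2.3) and (3.4),
$$\sum_j(\zeta^j-k_j\bar\zeta^j)=-\sum_j(k_j-n\bar k_j)\bar\zeta^j+O(1+|z|).$$
So (R3) gives $\Delta\le C(1+|z|+\max_j|\zeta^j-k_j\bar\zeta^j|)$.

Apply Lemma A.1(i) to each phase, and note that $\sum_j(\nu(\Gamma^j)+D_j/2)=\kappa_0+r_0/2$. For any large $r$, and up to a polynomial factor in $h+|z|$, the probability of $(k,\zeta)$ is at most
$$n^{-\kappa_0-r_0/2}(1+\Delta/\sqrt n)^{-r}\quad\text{if }\Delta\le\varepsilon n,\qquad\qquad \Delta^{-r/2}\quad\text{otherwise}.$$
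This proves part 1. It also shows that the terms with $\Delta>A\sqrt n$ are negligible for large $A$.

By Lemma A.1(ii), the remaining terms form a Riemann sum of a continuous function, which is positive in the stated case. Prescribing end cycles only shifts the starting and ending points of the walks, so part 2 follows. Part 3 follows from Lemma A.1(iii), applied to the $O(n^{r_0/2})$ terms with $\Delta\le A\sqrt n$. ∎

**Proposition 3.1.** *Under (3.4), $\hat q_n$ is bounded, and the tails of the series (3.5) are uniformly small.*

*Proof.* By the two lemmas, $A_n(g,z)$ is bounded by a polynomial in $|g|+H$. The number of contributing $z$ with $H\le i$ is bounded by a polynomial in $|g|+i$. These polynomials are summable against $\varpi(g)e^{-H}$. ∎

## 4 Convergence of $\hat q_n$

Let $x_n$ satisfy (3.4) and
$$x_n/n\to y,\qquad x_{n,i}\text{ independent of }n\text{ whenever }y_i=0. \tag{4.1}$$
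Fix $h,z,L$, and joints $g$ whose heads reach $m_0$. Together with $g$, any $L$-good configuration drives a path from $x_n$, whether or not it is admissible. We show that admissibility is decided near the joints. All bounds below hold for large $n$, uniformly over good configurations.

The one-dimensional reflection map is Lipschitz. Applying this station by station and using (G1), we get:
$$\text{queue lengths and wasted rings are within }o(n)\text{ of }n\text{ times their fluid values.} \tag{4.2}$$
Within a phase $j\in J$, write $U_i=X_{a(i)+1}+\dots+X_i$.

**Lemma 4.1.** *There is $\delta>0$ such that the following hold in each phase $j\in J$.*

*(a) Let server $c$ be slack, and let $s$ lie in the $l$th cycle from the end, $l\le\delta n$. Then $U_c(s)=O(l^{1/4})$, and the last zero of $X_c$ up to $s$ lies in the last $O(l)$ cycles.*

*(b) Let $\mathsf c=(j,i)$ be loaded. Then $X_i>0$ outside the first and last $O(1)$ cycles, and $X_i=\Sigma_{\mathsf c}+O(1)$ at the end of the phase.*

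*Moreover:*

*(c) For any constant $K'$, $X_\ell<n-K'$ until the last $O(1)$ cycles of phase $\ell$.*

*Proof.* (a) Use induction on $c$, decreasing $\delta$ at each step, and put $a=a(c)$. By (F1) and (4.2), server $c$ wastes a ring in every interval of length proportional to $n$ close enough to the end. So the last zero $s'\le s$ of $X_c$ lies in the range of the induction hypothesis, say in the $l'$th cycle from the end. Since $b_c>b_a$, (G1) gives
$$0\le U_c(s)\le U_c(s')+(N_a-N_c)(s',s]\le O(l'^{1/4})-\varepsilon(l'-l). \tag{4.3}$$
Thus $l'=O(l)$ and $U_c(s)=O(l^{1/4})$.

(b) Use induction over the loaded cells in lexicographic order, and put $a=a(i)$. At the start of the phase, each queue $c\le j$ with zero fluid content is $O(1)$. For $j=j_1$ this is (4.1). For later phases, such a queue was slack in the previous phase of $J$ (recall (E3)), or belonged to a root there, where $\Sigma=z_v$. Server $a$ wastes $O(1)$ rings. Therefore
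$$U_i(s)=\Sigma_{\mathsf c}+(N_i-N_a)(s,s_{j+1}]+Y_i(s_j,s]+O(1). \tag{4.4}$$

Suppose first that $\mathsf c$ is the root of a bridge tile. Let $l$ be the distance, in cycles, to the nearer end of the phase. The argument for (4.3) also works with cycles counted from the start, taking $s'=s_j$ if there is no zero. With (a), this gives $U_i-X_i=O(l^{1/4})$. By (G2), $U_i\ge l^{1/3}-O(l^{1/4})$. So $X_i>0$ once $l$ exceeds a constant.

In every other case, $\bar X_i$ is concave and positive inside the phase. The cycles begin from a state that is at least $\frac n2\bar X(u_j)$. By monotonicity of the fluid path, the Lipschitz bound and (G1),
$$X_i\ge\varepsilon l-O(l^{2/3})\quad\text{in the $l$th cycle},\qquad l\le n\bar k_j/4.$$
By (4.2), $X_i$ then stays positive up to the last $\delta n$ cycles, and up to the end if $\bar X_i(u_{j+1})>0$. If $\bar X_i(u_{j+1})=0$, then $\Sigma_{\mathsf c}=O(1)$, and $b_i>b_a$ by (F2). In that case (4.4) and (a) give $X_i\ge\varepsilon l-O(l^{1/4})$ in the $l$th cycle from the end.

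This proves the first claim. It implies $Y_i=O(1)$, and (4.4) at $s=s_{j+1}$ gives the second.

(c) Before the last $\delta n$ cycles, use (E1) and (4.2). By (E1) and (F2), $b_{a(\ell)}>b_\ell$ in the last phase. So (4.4) gives $X_\ell\le n-\varepsilon l+O(l^{1/4})$ in the $l$th cycle from the end. ∎

**Lemma 4.2.** *There is $L'$ such that, for large $n$, the admissibility of a good configuration is a function of the first and last $L'$ cycles of its phases. This function does not depend on $n$ or $k$.*

*Proof.* Choose $L_1$ larger than the $O(1)$ numbers of cycles in Lemma 4.1(b),(c). The *middle* of a phase consists of its cycles other than the first and last $L_1$. The intervals before, between and after the middles are the *windows*. Call a quantity *known* if it is a function of the kind described, for a large enough $L'$.

We claim that in the window before the middle of phase $j$, each queue $c\le j$ with $\bar X_c(u_j)=0$ is known. Each other queue $c\le j$ is positive there, and differs by a known amount from the $\Sigma$ of its cell in the previous phase, or from $x_{n,c}$ if $j=j_1$. This is clear for the first window. Assume it for phase $j$.

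In the middle of phase $j$, no loaded server $i\le j$ wastes a ring. Consider a slack queue $c\le j^+$, where $\ell^+=\ell$. By Lemma 4.1(a), it vanishes at some time between $Cl$ and $l$ cycles before the end. From then on it coincides with a queue that has the same input and starts empty $Cl$ cycles before the end. Apply this in turn to $a(c)+1,\dots,c$. It follows that $X_c$ is known at the end of the middle.

For a loaded cell $\mathsf c=(j,i)$, the sum $U_i$ changes over the middle by exactly $N_{a(i)}-N_i$. So $X_i-\Sigma_{\mathsf c}$ is known at the end of the middle. At a root, $\Sigma_{\mathsf c}$ equals $z_v$, or $n+z_\gamma$ for $(\ell,\ell)$. Queues with positive fluid content cannot empty within a window. Hence the increments of the first $j^+$ queues in the next window are known. This proves the claim, and shows that $X_\ell-n$ is known in the last window.

In the middles, the conditions (3.1) and $X_\ell<n$ hold by Lemma 4.1. In the windows, each of them either holds automatically or concerns known quantities. ∎

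**Proposition 4.1.** *Under (3.4) and (4.1), $\hat q_n(x_n,m)$ converges. The limit depends only on $m$ and the constant coordinates.*

*If instead (3.4) holds, $x_n/n\to y'$, and the fluid path of the plan from $y'$ ends with $\bar X_\ell<1$, then $\hat q_n(x_n,m)\to0$.*

*Proof.* By Proposition 3.1 it suffices to treat each $A_n(g,z)$. Take $h$ from Lemma 3.1. If a head misses $m_0$, then some $k_j=0$, and $A_n\to0$ by Lemma 3.2(3).

Otherwise, let $\Omega_L$ be the set of choices of first and last $L'$ cycles that occur in admissible $L$-good configurations for large $n$. It is finite by (G1). By Lemma 4.2, $A_n$ differs from
$$n^{\kappa_0}\sum_k\mathbf P\big(\mathcal E(k,h,z),\ \text{end cycles in }\Omega_L\big)$$
by at most the contribution of the configurations that are not good. The displayed quantity converges by Lemma 3.2(2). Letting $L\to\infty$ shows that $A_n$ converges. Interleaving two sequences $x_n$ gives the statement about the limit.

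In the last case, (4.2) holds with the fluid path from $y'$. So for large $n$ no good configuration is admissible. ∎

## 5 Lower bound for $q_n$

**Proposition 5.1.** *The limit under (4.1) is positive for some $m$ and some values of the constant coordinates, with $x_\beta=0$ if $y_\beta=0$.*

*Proof.* Take $m=m_0$, zero constant coordinates, empty joints, $h=1$ and $z=0$. By Lemma 3.2, for large $L$ the $L$-good configurations have total $\mathbf P$-mass at least $\varepsilon n^{-\kappa_0}$. By (2.1), the original probability of each resulting word is $e^{\theta^\beta\cdot x_n-\gamma n}$ times its $\mathbf P$-mass.

By Lemma 4.1, each of these paths ends with $X_\ell\ge n-K'$ for a constant $K'$. It first reaches $n-K'$ at a time $\hat s_{\ell+1}$ within $O(1)$ steps of its end. Going backwards, let $\hat s_j$ be the last zero of $X_j$ up to $\hat s_{j+1}$, except that $\hat s_\beta=0$ if $y_\beta>0$.

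Each $\hat s_j$ is within $O(1)$ steps of $s_j$. The upper bound follows from Lemma 4.1(b) and (4.2) if $j\in J$, and from $s_j=s_{j+1}$ otherwise. For $j>j_1$, the lower bound follows from (E3) and Lemma 4.1(a). For $j\le j_1$ we have $s_j=0$, and the queues in question start empty.

The part of the path between $\hat s_\beta$ and $\hat s_{\ell+1}$ is admissible for the level $n-K'$, and it starts within $O(1)$ of $x_n$. It is at least as probable as the whole path. It determines the deleted steps and the times $s_j$ up to boundedly many choices. Hence a sum of boundedly many terms $\hat q_{n-K'}(x_n+O(1),m)$ is bounded away from zero, and one of their limits is positive. ∎

## 6 Existence of regular plans

### 6.1 Construction of the plan

Let $\chi,\alpha,\theta$ be as in Section 1.1, with $V=V(\chi)>0$. Since $\theta$ is in the relative interior, a row of $\theta$ vanishes, or has $\Lambda=0$, only if it does so in every maximizer. There are three cases.

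- *Origin case:* $\chi=0$. No row vanishes, since otherwise that row and the earlier ones could be replaced by Slater rows. Put $\beta=1$.
- *Direct case:* $\chi\ne0$ and no row vanishes. Put $\beta=\alpha$.
- *Waiting case:* $\chi\ne0$ and $\beta-1$ is the last zero row. Setting all earlier rows to zero gives another maximizer. So $\theta^\alpha=0$ and $V=\gamma$, and by strict convexity no nonzero row before $\beta$ has $\Lambda=0$. We use this new maximizer. Its columns $i<\beta$ vanish.

The Slater array guarantees that Lagrange multipliers exist [18, Theorem 28.2]. Let $t_j$ be the multipliers of the constraints $\Lambda(\theta^j)\le0$. The rows and multipliers with $j\ge\beta$ form our plan. In the next lemma, fluid paths may also use zero rows.

**Lemma 6.1.** *For any maximizer for $V_\alpha(\chi)$ and any multipliers,*
$$\sum_jt_j\,\theta^j\cdot\nabla\Lambda(\theta^j)=V_\alpha(\chi),$$
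*and the fluid path from $\chi$ through the phases $\alpha,\dots,\ell$ ends with $\bar X_\ell\ge1$.*

*Proof.* Let $\omega^j_i\ge0$ and $\xi^j_i\ge0$ be the multipliers of $\theta^j_i\le\theta^j_{i+1}$ and $\theta^j_i\ge\theta^{j+1}_i$. Stationarity of the Lagrangian reads
$$\xi^j_i=\xi^{j-1}_i+\varphi^j_{i-1}-\varphi^j_i\quad(1\le i\le j),\qquad \varphi^j_i=t_jb^j_i-\omega^j_i.$$
Here $\omega^j_0=\omega^j_j=0$, $\xi^{\alpha-1}_i=\chi_i$, $\xi^\ell_\ell=1$, and $\xi^{j-1}_j=0$ for $j>\alpha$. Multiply by $\theta^j_i$, sum, and use complementary slackness. This gives the first claim.

For the second, we show by induction on $j$ that
$$\Delta_i=\sum_{c=i}^j\big(\bar X_c(u_j)-\xi^{j-1}_c\big)\ge0,\qquad i\le j.$$
This holds with equality for $j=\alpha$. Assume it for phase $j$, and let $F_i$ be the outputs over that phase.

We claim that $\Delta_i+F_{i-1}\ge\varphi_{i-1}^j$ for $i\le j$. For $i=1$ this holds because $F_0=\varphi_0^j$. If $F_i=t_jb^j_i$, then $F_i\ge\varphi^j_i$ and the claim holds for $i+1$. Otherwise $F_i=\bar X_i(u_j)+F_{i-1}$, while $\varphi^j_i\le\xi^{j-1}_i+\varphi^j_{i-1}$, so the claim passes from $i$ to $i+1$.

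Since $F_j\le\varphi^j_j$, we conclude that $\sum_{c=i}^j(\bar X_c(u_{j+1})-\xi^j_c)\ge0$. This continues the induction. For $i=j=\ell$ it is the second claim. ∎

Let $y(w)$, $w\ge0$, be the untwisted fluid path from $\chi$. Let $\mathcal W$ be the set of $w$ for which the plan, started from $y(w)$, ends with $\bar X_\ell\ge1$. By Lemma 6.1, $\mathcal W$ is nonempty, and it contains $0$ in the origin and direct cases.

Put $V_0\equiv V_1(0)$. In the direct case we need
$$V_j(\chi)>V\quad\text{for all }j\in\{0,\dots,\ell\}\setminus\{\alpha\}. \tag{6.1}$$
This holds for almost every such $\chi$. Indeed, the $V_j$ are convex, and two of them have the same gradient at almost every point where they agree. The gradient of $V_j$ is minus the first row of a maximizer, which is zero or has its last nonzero entry in position $j$.

**Lemma 6.2.** *The plan is exact at $0$ in the origin case, and at $\chi$ in the direct case if (6.1) holds. In the waiting case, for every $w\in\mathcal W$, it is exact at $y(w)$, $y_\beta(w)=0$, and $y_\ell<1$ on $[0,w]$.*

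*Proof.* Follow $y$ up to time $w$, with $w=0$ in the first two cases, and then follow the plan. Let $\vartheta(u)$ be the twist in use at time $u$, so that $\Lambda(\vartheta)=0$. By Lemma 6.1, $\int\vartheta\cdot\nabla\Lambda(\vartheta)\,du=V$. If $\Lambda(\psi)\le0$, strict convexity gives
$$\vartheta\cdot\nabla\Lambda(\vartheta)\ge\psi\cdot\nabla\Lambda(\vartheta),\quad\text{with equality only if }\psi=\vartheta. \tag{6.2}$$

Let $\sigma_{\ell+1}$ be the first time $\bar X_\ell=1$. Going backwards, define $\sigma_j$ by either of two rules:

1. the last zero of $\bar X_j$ in $[0,\sigma_{j+1}]$, or $0$ if there is none;
2. the earliest time from which server $j$ wastes no capacity up to $\sigma_{j+1}$.

Under both rules, server $j$ wastes nothing on $[\sigma_j,\sigma_{j+1}]$, and $\sigma_j=0$ or $\bar X_j(\sigma_j)=0$. Suppose $\bar X_j(\sigma_j)=0$ for all $j>c$, and let $\psi\in\Theta_c$. The computation behind (3.2) gives
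$$V\ge\sum_{j\ge c}\int_{\sigma_j}^{\sigma_{j+1}}\psi^j\cdot\nabla\Lambda(\vartheta)\,du=\psi^\ell_\ell-\psi^c\cdot\bar X(\sigma_c)+\bar H, \tag{6.3}$$
where $\bar H\ge0$ is the fluid version of $H$.

If $\chi\ne0$, let $c$ be the largest index with $\sigma_c=0$, or $c=0$ if there is none. Then (6.3), used with index $1$ when $c=0$, gives $V\ge V_c(\chi)$. So $c\le\alpha$, and $c=\alpha$ in the direct case.

In all three cases it follows that $\bar X_j(\sigma_j)=0$ for $j>\beta$ and that $\gamma-\theta^\beta\cdot\bar X(\sigma_\beta)=V$. In the waiting case also $\bar X_\beta(\sigma_\beta)=0$. Thus (6.3) is an equality for $c=\beta$ and $\psi=\theta$, and $\bar H=0$.

By (6.2), $\vartheta=\theta^j$ on $(\sigma_j,\sigma_{j+1})$ and $\vartheta=0$ outside these intervals. The rows are distinct and nonzero, so $\sigma_j=w+u_j$ for $\beta\le j\le\ell+1$. The first rule now gives (E1) and (E2), the second gives (E3), and $\bar H=0$ gives (E4). ∎

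### 6.2 Regularity for almost all rates

Assume $|\mathcal M|\ge d+2$. Then $\mathbf 1,\mu_0,\dots,\mu_d$ are linearly independent for all $\mu$ in an open set of full measure.

**Lemma 6.3.** *Fix rows $\theta^j$, $j\in I$, with $\theta^j_j>0$ and $\theta^j_i=0$ for $i>j$. On this open set, the map*
$$\mu\mapsto\big(\Lambda(\theta^j),\partial_1\Lambda(\theta^j),\dots,\partial_j\Lambda(\theta^j)\big)_{j\in I}$$
*is a submersion.*

*Proof.* Block $j$ depends only on $\mu_0,\dots,\mu_j$. So it suffices to show that varying $\mu_j$ moves block $j$ in all directions. Put $c=e^{-\theta^j_j}-1\ne0$. A variation $\phi$ of $\mu_j$ gives
$$\delta\Lambda=c\,\nabla f\cdot\phi,\qquad \delta b_i=e^{\eta_i}\big(c\,f''(\mu_i,\phi)+\mathbf 1_{\{i=j\}}\nabla f\cdot\phi\big),\quad 0\le i\le j.$$
The linear forms $\nabla f$ and $f''(\mu_i,\cdot)$ are independent. To see this, evaluate a linear relation at $\phi=\mathbf 1$, which shows that the coefficient of $\nabla f$ is zero. What remains says that a combination of the $\mu_i$ is constant, so it is trivial. ∎

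**Proposition 6.1.** *For almost every stable $\mu$, statement (O) holds, and (D) or (W) holds for almost every $\chi$ in the direct or waiting case respectively.*

- **(O)** *The plan is regular at $0$, $\beta=1$, and $V_j(0)>\gamma$ for $j>j_1$.*
- **(D)** *The plan is regular at $\chi$, and (6.1) holds.*
- **(W)** *The columns $i<\beta$ vanish, $V_j(\chi)>\gamma$ for $j\ge\beta$, and $\mathcal W$ has positive measure. For almost every $w\in\mathcal W$, the plan is regular at $y(w)\ne0$, $y_\beta(w)=0$, and $y_\ell<1$ on $[0,w]$.*

*Proof.* We use parametric transversality [11, Ch. 2]: if a smooth system of equations is a submersion in the parameter, then for almost every parameter its derivative in the unknowns is onto at every solution. In particular, it has no solution if there are more equations than unknowns.

*Conditions (R2) and (R3).* Take the tiles of the exact plan from Lemma 6.2. In the waiting case, fed tiles have value $0$, and we discard them for now. The unknowns are the tile values and the durations $t_j>0$, $j\in J$, with all other cells set to zero and the diagonal entries positive. The equations are $\Lambda(\theta^j)=0$ for $j\in J$, and (2.3) at each root.

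This system is square. The tiles are disjoint and $t_j>0$, so by Lemma 6.3 it is a submersion in $\mu$. For each $\chi$ there are finitely many such systems, and they involve $\chi$ only in the direct case. By Fubini's theorem, for almost every $\mu$, and then for $\chi=0$ and almost every other $\chi$, all their solutions have an invertible Jacobian.

Requiring one tile value to vanish, or two to agree, removes an unknown, so we may assume that this never happens. This gives (R2). The independence of the columns of the Jacobian belonging to the $t_j$ is (R3).

*Condition (R1).* Suppose a row $j\ge\beta$ outside $J$ has $\Lambda(\theta^j)=0$. Consider the arrays that satisfy the linear constraints and agree with $\theta$ in the rows of $J$ and in the rows before $\beta$. They all have objective value $V$; in the direct case this uses $\alpha\in J$, which follows from (E1) and (E2). So none of them has $\Lambda<0$ in all the remaining rows.

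By the theorem of the alternative [18, Theorem 21.1], there is a probability vector $t'$ on the remaining rows with $\sum t'_j\Lambda(\psi^j)\ge0$ for all these arrays $\psi$. Let $J'$ be its support. Then $\Lambda(\theta^j)=0$ for $j\in J'$, and $\theta$ minimizes this sum.

Let $v'_1,\dots,v'_r$ be the positive numbers that occur in the rows of $J'$ but not in those of $J$. A small shift of all entries equal to $v'_c$ preserves the linear constraints. Hence
$$\sum_{j\in J'}\ \sum_{i:\theta^j_i=v'_c}t'_j\,\partial_i\Lambda(\theta^j)=0,\qquad c=1,\dots,r.$$
We have added $|J'|+r$ equations to the square system, but only $|J'|-1+r$ unknowns. By Lemma 6.3 the enlarged system is still a submersion in $\mu$, so almost everywhere it has no solution. This proves (R1) for every choice of multipliers, and with it (D).

*The rest of (O).* If $V_j(0)=\gamma$, the multipliers for $V_j(0)$, extended by zeros, are multipliers for $V_1(0)$. By (R1) this forces $j\le j_1$.

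*The rest of (W).* The inequalities $V_j>\gamma$ hold because $\alpha$ is the largest minimizer. Since $\chi_\beta>0$, Lemma 6.2 shows that $0\notin\mathcal W$. By monotonicity, $y(w)\ne0$ on $\mathcal W$.

The solutions of the square systems are isolated and do not depend on $\chi$. So only countably many $(\theta^j,t_j)_{j\in J}$ occur, and we may fix one. The vector $y(w)$ is homogeneous of degree one in $(\chi,w)$. For a fed tile, (2.3) says that a sum of coordinates of $y(w)$ equals a given positive number. This happens at most once on each ray, hence on a null set of $(\chi,w)$. Off that set no tile was discarded, and the plan is regular.

Finally, the set of $\chi$ with $\mathcal W\neq\emptyset$ is closed under multiplication by factors larger than $1$. So for almost every $\chi$ in it, there are $c<1$ and $w$ such that the plan ends with $\bar X_\ell\ge1$ from $c\,y(w)$. For $w'$ near $w$ we have $y(w')\ge c\,y(w)$, and therefore $w'\in\mathcal W$. ∎

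Under (O), (D) or (W), the sets $J$ and $\mathcal V$ and the bridge values of Section 2.3 are those of Section 1.1. Thus $\kappa=\kappa_0$ under (O) and (D), and $\kappa=\kappa_0-1$ under (W).

## 7 Completion of the limit analysis

**Theorem 7.1.** *For any stable network, (O) implies statement (a) of Section 1.1, and each of (D) and (W) implies the asymptotic formula in (b). If $|\mathcal M|\ge d+2$, then (a) and (b) hold for almost every stable $\mu$.*

*Proof.* On a path with $\tau_n<\tau_0$, look backwards for the successive last zeros of $X_\ell,\dots,X_\beta$. Either the search fails at some queue $j$, or it ends at a time $s$. Since paths satisfying (3.1) avoid the origin after time $0$,
$$p_n(x,m)=\sum_{j\ge\beta}\mathbf 1_{\{x_j>0\}}q^j_n(x,m)+\sum_{s\ge0}\mathbb E_{(x,m)}\big[q^\beta_n(X(s),M(s));\,X_\beta(s)=0,\ s<\tau_0\wedge\tau_n\big]. \tag{7.1}$$
This holds for every $\beta$.

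*Case (O).* By (3.3), the terms with $j>j_1$ are negligible. For $j\le j_1$, deleting the rows before $j$ leaves a regular plan with the same $\kappa_0$, so Proposition 4.1 applies to $q_n^j$.

In the second sum, $\hat q_n$ is bounded on $\{x_1=0\}$ and converges pointwise, and $\mathbb E\tau_0<\infty$ by Lemma A.2. Hence $n^{\kappa_0}e^{\gamma n}p_n(x,m)$ converges. By Proposition 5.1 the limit is positive for some nonzero initial state; if that proposition yields the origin, take one step. All nonzero states communicate without passing through the origin, so the limit is always positive.

*Case (D).* Use (7.1) with $1$ in place of $\beta$. By (3.3), (6.1) and $\mathbb E\tau_0=O(n)$, all terms other than $q^\alpha_n(x_n,m)$ are exponentially smaller than $e^{-nV}$. Now apply Propositions 4.1 and 5.1. Positivity passes from one $m$ to all, since $M$ can move while $X$ stands still.

*Case (W).* The first sum in (7.1) is negligible by (3.3). In the second, $\theta^\beta\cdot X(s)=0$ and (3.4) holds with $K=0$, so $\hat q_n$ is bounded. By Lemma A.2, the terms with $s>C_1n$ are negligible for large $C_1$. Thus
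$$n^{\kappa_0-1}e^{\gamma n}p_n(x_n,m)=\int_0^{C_1}\mathbb E\big[\hat q_n(X(s),M(s));\,X_\beta(s)=0,\ s<\tau_0\wedge\tau_n\big]_{s=\lfloor nu\rfloor}\,du+o(1).$$
Let $\bar R$ be the stationary mean of $R$ under $Q$, and put $w=u/\bar R$. Then $X(s)/n\to y(w)$ in probability. If $w\notin\mathcal W$, the integrand tends to $0$ by Proposition 4.1.

For almost every $w\in\mathcal W$, we have $\mathbb P(s<\tau_0\wedge\tau_n)\to1$, and the servers with $y_i(w)=0$ are slack on $[0,w]$. During the $\varepsilon n$ steps before $s$, the other queues stay positive with probability tending to one. By (F1), the queues with $y_i(w)=0$ then evolve as stable tandem lines started from $o(n)$. By Lemma A.2, they converge in law, jointly with $M$, to a distribution of full support.

By Propositions 4.1 and 5.1, the integrand therefore has a positive limit. Bounded convergence finishes this case.

*The case $V(\chi)=0$.* The zero array is a maximizer, so Lemma 6.1 gives $\sup_wy_\ell(w)\ge1$. This supremum is homogeneous in $\chi$, so it exceeds $1$ for almost every such $\chi$. The law of large numbers then gives $p_n\to1$.

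Proposition 6.1 now yields the last assertion. ∎

**Corollary 7.1.** *Let $|\mathcal M|\ge d+2$. For almost every stable $\mu$, almost every rectangle $\prod_i[0,nB_i)$, and initial states as in (a) or (b), the probability of leaving the rectangle before $\tau_0$ either tends to $1$ or is asymptotic to the formula of Theorem 7.1 for the face with the smallest exponential rate.*

*Proof.* The exit probability lies between the maximum and the sum of the $d$ face probabilities. The rate of face $\ell$ is $\min_\alpha\max_{\Theta_\alpha}(B_\ell\theta^\ell_\ell-\theta^\alpha\cdot\chi)$. It depends on $B$ only through $B_\ell$, and is strictly increasing where positive. So the positive rates are distinct for almost every $B$. ∎

## 8 Two examples

Both examples have $d=\ell=3$ and two modulating states. They show that the last two terms of (1.4) do occur.

**Waiting.** Let the rates be constant in $m$, with $\mu_0<\mu_2<\mu_1<\mu_3$. Take
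$$\beta=3,\qquad\theta^3=(0,0,\gamma),\qquad\gamma=\log(\mu_3/\mu_2),\qquad t_3=1/(\mu_3-\mu_2).$$
This twist exchanges the rates of servers $2$ and $3$. From a state with $y_3=0$, the plan reaches level $1$ exactly when
$$y_2+\min(y_1+\mu_0t_3,\ \mu_1t_3)\ge\mu_3t_3.$$

Let $\chi_1$ be large and $\chi_2,\chi_3$ small. The untwisted fluid first empties queue $3$ and then builds up queue $2$. So $\mathcal W$ is an interval, and the plan is regular at all but finitely many of its points. Since $\partial_2\Lambda(\theta^3)=\mu_1-\mu_3<0$, some row $(0,\varepsilon,\gamma+\varepsilon')$ is feasible, which gives $V_3(\chi)>\gamma$. Thus (W) holds, and on an open set of $\chi$,
$$p_n(x_n,m)\sim C\,n\,(\mu_2/\mu_3)^n.$$

**Short busy queues.** Take an auxiliary network whose states $\pm$ flip at rate $\varepsilon$, with rates $2\pm1$, $2$, $2\mp s\sqrt\varepsilon$ and $c$, where $s\in\mathbb R$. With $g_i=e^{\eta_i}-1$, its eigenvalue is
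$$\tilde\Lambda=2(g_0+g_1+g_2)+cg_3-\varepsilon+\sqrt{\varepsilon^2+(g_0-s\sqrt\varepsilon\,g_2)^2}.$$
Put $\theta^3=\varepsilon(1,2,3)$, and choose $c$ so that $\tilde\Lambda(-\theta^3)=0$. Then $c\to(7-\sqrt2)/3<2$ as $\varepsilon\to0$. Our network is the twist of the auxiliary one by $-\theta^3$, so that $\Lambda(\theta)=\tilde\Lambda(\theta-\theta^3)$.

The rows $\theta^1=\varepsilon(1,0,0)$ and $\theta^2=\varepsilon(1,2,0)$ both have $\Lambda=(1-\sqrt2)\varepsilon+o(\varepsilon)<0$. Convexity gives $\sum_{i<j}\eta_i^j(\bar\mu_i-\bar\mu_j)<0$ for $j=1,2,3$, which implies (1.1). Since $b^3=(2,2,2,c)$, the plan with $t=(0,0,1/(2-c))$ satisfies (O) and has two bridge values. Hence
$$\kappa(0)=1+\frac{\pi}{\arccos(-\varrho)},\qquad\varrho=\frac{s-2\sqrt\varepsilon}{\sqrt{(1+4\varepsilon)(4+s^2)}}.$$

## 9 Comparison with earlier works

**Exit boundary.** The works [19, 3, 20] treat a shared buffer, respectively for two queues, two modulated queues, and $d$ unmodulated queues. They build approximations from exponential harmonic functions, and their limit walks give an exponentially small relative error. Our error is only $o(1)$. On the other hand, when $\kappa>0$ no finite sum of exponentials in $n$ can be asymptotic to $p_n$.

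**Change of measure.** The use of a different exponential function in each stage of a path follows the staged supermartingales of [3, 20]. Our stages end at last zeros instead of hitting times. This makes (3.2) an identity in which every boundary term has the same sign. The Lyapunov function in Lemma A.2 is adapted from [20].

**Exact asymptotics.** Exponential rates for single queues in tandem and acyclic networks go back to [9, 4]. Sharp results for short queues that are stable, that are kept busy ("bridges"), or that are filled and then emptied ("cascades") were developed in [13], [8] and [1] respectively. The term bridge and the exponent $3/2$ for one such queue are due to Foley and McDonald [8].

Two-dimensional walks are classified in [12], and with modulation in [16]. A three-dimensional Brownian tandem is studied in [5], and [15] surveys the problem. We know of no published result that covers, in arbitrary dimension, all generic combinations of these mechanisms, or scaled initial points for the rectangle.

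**Probabilistic input.** The one deep result we use is the theorem of Denisov and Wachtel [6, 7]. The division of a path into three parts in Lemma A.1 also follows [6].

## 10 Conclusion

For almost all rates, the overflow probability of a modulated tandem network with separate buffers is determined, up to a constant, by the array that solves (1.3).

Several questions remain open. We do not give a closed formula for the constant or a rate of convergence. When $|\mathcal M|<d+2$, the theorem applies once (O), (D) or (W) has been checked, but we have not shown that these conditions are generic there. Exceptional rates may have other prefactors. Networks with feedback need a new decomposition, because (3.1) relies on the order of the stations.

## Appendix: Two lemmas

We use the following result [7, Theorem 1 and Corollary 2]. Let a centered random walk, with all moments and nondegenerate covariance, start in an open convex cone, and let $\sigma$ be its exit time. Let $\nu$ be the degree of the positive harmonic function of the cone for the limiting Brownian motion. Suppose the walk can, without leaving the cone, reach arbitrarily distant points whose distance to the boundary is at least a fixed fraction of their norm. Then $\mathbf P(\sigma>k)\sim Ck^{-\nu/2}$ with $C>0$. Given $\sigma>k$, the position divided by $\sqrt k$ converges weakly to a law with a positive density on the cone.

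Write the walk of one phase as $S=(Z,G)\in\mathbb Z^D$, where $Z$ consists of the bridge coordinates, and put $\nu=\nu(\Gamma^j)$. For positive integer vectors $a,a'$ let
$$\mathcal A_k=\{a+Z(l)>0\text{ for }l\le k,\ \ a+Z(k)=a',\ \ G(k)=\zeta\},\qquad \hat\zeta=\frac{\zeta-\mathbf EG(k)}{\sqrt{k+1}}.$$
If there are no bridge coordinates, read $|a|^\nu=|a'|^\nu=1$.

**Lemma A.1.**

*(i) For every large $r$,*
$$\mathbf P(\mathcal A_k)\le C_r|a|^\nu|a'|^\nu(k+1)^{-\nu-D/2}(1+|\hat\zeta|)^{-r}.$$

*(ii) For fixed $a,a'$, $k^{\nu+D/2}\mathbf P(\mathcal A_k)$ converges to a positive continuous function of $\hat\zeta$, locally uniformly.*

*(iii) For fixed $a,a'$ and large $k$, the probability that $\mathcal A_k$ occurs while (G1) or (G2) fails (with $a$ in place of $h$) is at most $\varepsilon_Lk^{-\nu-D/2}$, where $\varepsilon_L\to0$.*

*Proof.* Let $\hat S$ be the centered walk, and let $\sigma_a$ be the exit time of $a+Z$ from the open orthant. The steps listed in Section 3.1 allow both $S$ and $-S$ to raise any coordinate without taking another below its starting value. So the quoted theorem applies to $\pm\hat S$ in the product of the orthant with the $G$-space. If there are no bridge coordinates, the central limit theorem replaces it.

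For large $h$, the walk started at $\mathbf 1$ survives $h^2$ steps and ends above $h\mathbf 1$ with probability at least $\varepsilon h^{-\nu}$. The Markov property and monotonicity in $a$ then give
$$\mathbf P(\sigma_a>k)\le C|a|^\nu(k+1)^{-\nu/2}. \tag{A.1}$$
Split $[0,k]$ into dyadic blocks. The increment over a block is independent of survival up to its start. So Minkowski's inequality gives, for $r>\nu$ and $r\ge1$,
$$\mathbf E\big[|\hat S(k)|^r;\sigma_a>k\big]\le C|a|^\nu k^{(r-\nu)/2}. \tag{A.2}$$
The walk is strongly aperiodic. Apply the local limit theorem [21] to one half of the path and Markov's inequality to the other. This gives
$$\mathbf P(\hat S(k)=x)\le Ck^{-D/2}(1+|x|/\sqrt k)^{-r}. \tag{A.3}$$

(i) Cut the path into thirds, and read the last third backwards. Bound $1+|\hat\zeta|$ by the product of the corresponding factors for the three increments. Apply (A.1) and (A.2) to the outer thirds, and (A.3) to the middle one.

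(ii) The quoted theorem gives the survival probabilities of the outer thirds and the limit laws of their endpoints. Consider $k^{D/2}$ times the probability that the middle third joins two given points without leaving the cone. It is bounded by (A.3). By the local limit theorem and the resulting invariance principle for pinned walks, it converges to the killed Brownian transition density when the rescaled points converge to interior points. Integrating against the two limit laws proves (ii).

(iii) By time reversal it suffices to treat failures counted from the start. Let $\mathcal B$ depend on the first $l\le4k/5$ cycles. By (i), (A.2) and the Cauchy–Schwarz inequality,
$$\mathbf P(\mathcal A_k\cap\mathcal B)\le Ck^{-\nu-D/2}\big(l^{\nu/2}\,\mathbf P(\mathcal B,\ \sigma_a>l)\big)^{1/2}. \tag{A.4}$$
By Bernstein's inequality, (G1) fails at level $l$ with probability at most $Cl^2\exp(-\varepsilon l^{1/8})$. Sum over $l\ge L$, using (A.4) for $l\le k/2$ and this bound alone for larger $l$.

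Suppose (G2) fails at a time in $[b,2b]$. At that time some coordinate is below $(2b)^{1/3}$. By the one-dimensional case of (A.1), it stays positive for $b$ more steps with probability $O(b^{-1/6})$. So (A.4) with $l=3b$ bounds the contribution by $Cb^{-1/12}k^{-\nu-D/2}$. Summing over $b=\lceil2^{-i}k\rceil\ge L/2$, $i\ge2$, gives $O(L^{-1/12})k^{-\nu-D/2}$. ∎

**Lemma A.2.** *Consider one or several stable tandem lines driven by $M$, and let $\tau$ be the hitting time of $(0,m_0)$. Then $\mathbb E_{(x,m)}e^{\varepsilon\tau}\le Ce^{C|x|}$ for some $\varepsilon>0$. If $s\to\infty$ and $|x|=o(s)$, the law at time $s$ converges to the stationary law, which has full support.*

*Proof.* For one line, let $r_j$ be the eigenvector of the $j$th Slater row. Put $\Psi_0=1$ and $\Psi_j=e^{\delta(x_1+\dots+x_j)}r_j(m)$, and let $P$ be the transition operator. For some $c>0$,
$$P\Psi_j\le(1-c)\Psi_j\quad\text{if }x_j>0,\qquad P\Psi_j\le C\Psi_{j-1}\quad\text{if }x_j=0.$$
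So for small $\varepsilon'$, the function $\Psi=\sum_j\varepsilon'^j\Psi_j$ satisfies $P\Psi\le(1-c/2)\Psi+C$. For several lines, add these functions.

The sublevel sets of $\Psi$ are finite, and the chain is irreducible and aperiodic. The drift criterion [14, Ch. 15] gives the moment bound. It implies $\tau=o(s)$ in probability, and the convergence follows from the strong Markov property. ∎
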